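\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\bool}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\hf}{\mathrm{hf}}
\newcommand{\wt}{\mathrm{wt}}

\title{The Minimum Rank of Inclusion Matrices Over Boolean Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how small the rank of a higher inclusion matrix can be. Given a family of $m$ sets of size $k$, this matrix records which sets of size $d$ lie in which members of the family. The Kruskal--Katona theorem gives the least possible number of non-zero columns. Frankl and Tokushige asked for the least possible rank, $\mu_{k,d}(m)$. Earlier works answer this when $d=1$ [Ahlswede, Aydinian and Khachatrian (Combinatorica 2003)], when $m=\binom nk$ with $n$ large [Keevash (Adv.\ Math.\ 2008)], and when the rank is at most a constant times $n$ below that of the complete family on $n$ points [Grosu, Person and Szab\'o (J.\ London Math.\ Soc.\ 2014)].

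Our main theorem states that for all large $n$ and all $0\le m\le\binom n{k-1}$,
\[
\mu_{k,d}\Big(\tbinom nk+m\Big)=\tbinom nd+\mu_{k-1,d-1}(m).
\]
For every fixed $k$ and $d$, this determines the whole function from finitely many of its values and those of its predecessors. It gives a closed formula for large sizes when $d=2$. It also shows that the minimum rank is always within a constant of the Kruskal--Katona bound, and differs from it for $\Theta(M^{(d-1)/k})$ of the sizes up to $M$. A version of the theorem holds over every field. The proof views the family as a subset of a Boolean slice and restricts one coordinate at a time. Polynomials on the pieces are glued using the ballot basis, which is also used in recent work of Amireddy, Behera, Srinivasan, Sudan and Willumsgaard on low-degree testing.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a finite family of sets of size $k$, and let $d<k$. The \emph{$d$-th inclusion matrix} of $A$ has a row for each $e\in A$ and a column for each set $S$ of size $d$. Its entry is $1$ if $S\subseteq e$ and $0$ otherwise. The Kruskal--Katona theorem \cite{Kru,Kat} determines the least number $\partial_{k,d}(m)$ of non-zero columns when $|A|=m$. Frankl and Tokushige \cite{FT} asked for its linear-algebraic counterpart: what is the least possible rank? We write $\mu_{k,d}(m)$ for this minimum. Unless we say otherwise, ranks in this section are taken in characteristic zero.

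The question is also a basic one about polynomials. View $A$ as a subset of the slice $\bool^n_k$, the set of Boolean vectors of Hamming weight $k$. The rank is then the number of independent conditions that $A$ imposes on polynomials of degree at most $d$. So the question asks for the generalized Hamming weights of the code formed by these polynomials. Over the whole cube $\bool^n$, the answer has been known since the work of Wei \cite{Wei}; see \cite{BD,GGHNY} for other fields.

Over slices much less is known. The full slice has rank $\binom nd$ when $n\ge k+d$ \cite{Got}. Keevash \cite{Kee} proved that a sufficiently large family of size $\binom xk$, with $x$ real, has rank at least $\binom xd$. This is tight when $x$ is an integer. Grosu, Person and Szab\'o \cite{GPS} found the largest subsets of $\bool^n_k$ of rank at most $\binom nd-t$, for $t$ up to a constant times $n$. Plaza and Xiang \cite{PX} showed, over any field, that deleting few sets does not lower the rank. The case $d=1$ was solved completely by Ahlswede, Aydinian and Khachatrian \cite{AAK}, and Briggs and Pegden \cite{BP} treated it over finite fields for large sizes. There are $\Theta(n^{d-1})$ values of the rank between two consecutive full slices, and these results cover $O(n)$ of them. To our knowledge the remaining values were open.

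The usual proofs of the Kruskal--Katona theorem do not adapt, because shifting can increase the rank. For example, it turns a $4$-cycle, of rank $3$, into a triangle with a pendant edge, of rank $4$. Nor is $\partial_{k,d}(m)$ always the right answer, as was already noted in \cite{GPS}. Small families such as the $4$-cycle beat it, and they reappear as links inside arbitrarily large families. An exact result has to allow for them, although nobody has classified them.

One step of our proof resembles the analysis of low-degree tests over slices by Amireddy, Behera, Srinivasan, Sudan and Willumsgaard \cite{ABSSW}. They restrict a slice step by step and glue polynomials across the restrictions. The gluing works because the ballot basis of Anstee, R\'onyai and Sali \cite{ARS} is graded and survives the restriction of its first variables. We use the same two properties to compute exactly how the rank changes when an \emph{arbitrary} link is attached to a slice. Their second device, a cube embedded in the slice along a matching, supplies the small families that beat the Kruskal--Katona bound.

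\subsection{Our results}

We use the conventions $\mu_{k,d}(0)=0$ and $\mu_{k,0}(m)=1$ for $m\ge1$.

\begin{theorem}[{\bf Minimum rank}]\label{thm:main}
For every $k$ there is an $n_0$ such that for all $1\le d<k$, all $n\ge n_0$ and all $0\le m\le\binom n{k-1}$,
\[
\mu_{k,d}\Big(\tbinom nk+m\Big)=\tbinom nd+\mu_{k-1,d-1}(m).
\]
\end{theorem}

The recursion can be unrolled. Take $n_0$ large enough for all set sizes up to $k$. Start with $j=k$ and $m_k=m$. While $j>k-d$ and $m_j\ge\binom{n_0}j$, write $m_j=\binom{a_j}j+m_{j-1}$ with $a_j$ as large as possible, and decrease $j$. When the process stops,
\[
\mu_{k,d}(m)=\sum_{i=j+1}^k\binom{a_i}{i-k+d}+\mu_{j,\,j-k+d}(m_j).
\]
The last term is either $0$ or $1$, or an entry of a finite table.

Thus, for fixed $k$ and $d$, we settle the problem of Frankl and Tokushige up to finitely many constants. We do not find a closed form for this table in general, and our $n_0$ is very large. Some such table is unavoidable: by the theorem, every value of $\mu_{k-1,d-1}$ can be read off from the values of $\mu_{k,d}$ at large sizes. Even without the table, we can say how often the Kruskal--Katona bound is the truth.

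\begin{corollary}[{\bf Rank versus shadow}]\label{cor:kk}
Fix $1\le d<k$. Then $0\le\partial_{k,d}(m)-\mu_{k,d}(m)\le O_k(1)$ for all $m$. As $M\to\infty$, the number of $m\le M$ with $\mu_{k,d}(m)\ne\partial_{k,d}(m)$ is $\Theta_k(M^{(d-1)/k})$.
\end{corollary}

In two cases the relevant entries of the table can be written down. Let $\wt(i)$ be the number of ones in the binary expansion of $i$, and let $\beta_d(m)=|\{0\le i<m:\wt(i)\le d\}|$. For $j\ge2$, let
\[
M_j(t)=\begin{cases}
2^{t-1}&\text{if }1\le t\le j+1,\\
2^{2j-t}\binom{2t-2j}{t-j}&\text{if }j+1\le t\le 2j,\\
\binom tj&\text{if }t\ge 2j.
\end{cases}
\]

\begin{corollary}[{\bf Explicit values}]\label{cor:explicit}
Let $2\le d<k$, let $n$ be sufficiently large, and let $1\le m\le\binom n{k-1}$.
\begin{itemize}
\item If $d=2$, then $\mu_{k,2}\big(\binom nk+m\big)=\binom n2+\min\{t:M_{k-1}(t)\ge m\}$.
\item If $m\le3\cdot2^{k-2}$, then $\mu_{k,d}\big(\binom nk+m\big)=\binom nd+\beta_{d-1}(m)$.
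\end{itemize}
\end{corollary}

In positive characteristic there are two different notions of rank. One is the rank $\rk_d(A)$ of the inclusion matrix. The other is the \emph{Hilbert function} $\hf_d(A)$, the dimension of the space of functions on $A$ of degree at most $d$. Our proof handles both.

\begin{theorem}[{\bf Arbitrary fields}]\label{thm:fields}
Over every field, Theorem~\ref{thm:main} holds for the minimum of $\hf_d$. It also holds for the minimum of $\rk_d$, with $\binom nd$ replaced by $\rk_d(\bool^n_k)$. The threshold $n_0$ depends only on $k$.
\end{theorem}

Finally, restricting the number of coordinates does not change the answer.

\begin{corollary}[{\bf Weight hierarchy}]\label{cor:ghw}
Fix $1\le d<k$ and a field, and let $\mu_{k,d}$ denote the minimum of $\hf_d$. For all large $n$ and all $1\le t\le\binom nd$, the largest $A\subseteq\bool^n_k$ with $\hf_d(A)\le\binom nd-t$ has size
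\[
R=\max\Big\{m\le\tbinom nk:\ \mu_{k,d}(m)\le\tbinom nd-t\Big\}.
\]
Equivalently, the smallest support of a $t$-dimensional space of degree-$d$ functions on $\bool^n_k$ has size $\binom nk-R$.
\end{corollary}

In characteristic zero, $R$ is the rank-extremal function of \cite{GPS}, now for every $t$. That paper also classifies the extremal families in its range, which we do not attempt.

\subsection{Technical contributions}

The lower bound repeatedly deletes a coordinate of minimum degree. This procedure, and the basic inequality for one deletion, appear in the work of Keevash \cite{Kee}. Three difficulties arise in making it exact.

\begin{enumerate}
\item {\bf Attaching a link.} In general, one deletion gives only an inequality between ranks. We need equality when the remaining family is a full slice, whatever the link is. As in the gluing arguments of \cite{ABSSW}, this follows by expanding in the ballot basis (Lemma~\ref{lem:glue}). In characteristic zero one could instead count dimensions using \cite{Got}. We do not use the testing theorem of \cite{ABSSW}.

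\item {\bf Calculating with an unknown function.} Our formula contains $\mu_{k-1,d-1}$, whose small values we do not know. So the binomial arithmetic used for shadows is not available. We obtain the inequalities we need from submodularity and the symmetry of the slice (Lemmas~\ref{lem:uncross} and~\ref{lem:light}). The uncrossing step is modelled on the $e$-transform of additive combinatorics.

\item {\bf No base case.} The recursion is false for small $n$, so an induction on the size has nowhere to start. We stop deleting when a fixed number of coordinates is left. If the remaining family is a full slice, its rank is known exactly. Otherwise, we show that the deletions gain a constant factor over the claimed bound.
\end{enumerate}

\subsection{Open problems}

\paragraph{The threshold.} The complete $3$-partite family with parts of size $3$ has $27=\binom63+7$ sets. For $d=2$ its rank is $1+6+12=19$, whereas $\binom62+\mu_{2,1}(7)=20$. So the recursion can fail at $n=2k$.

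\begin{question}
Does Theorem~\ref{thm:main} hold with $n_0=O(k)$?
\end{question}

\paragraph{The finite table.} For $d=1$, the extremal families of \cite{AAK} include the products $\bool^{a}\times\bool^{2b}_b$. These are exactly the domains obtained in \cite{ABSSW} by restricting a balanced slice along a partial matching. The example above is also a product of slices. It would be interesting to know whether products of slices account for the whole table when $d\ge2$.

\subsection{Organization}

Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:overview} gives the inductive statement and an overview. Section~\ref{sec:glue} proves the gluing lemma and the upper bound. Section~\ref{sec:light} shows that the claimed formula is compatible with one deletion. Section~\ref{sec:peel} proves the lower bound in a dense case and a sparse case, and Section~\ref{sec:put} closes the induction. The corollaries are derived in Section~\ref{sec:cons}.

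\section{Preliminaries}\label{sec:prelim}

A \emph{$k$-family} is a finite collection of $k$-subsets of $\{0,1,2,\dots\}$. We identify sets with their indicator vectors, so that $\bool^n_k$ is the family of all $k$-subsets of $[n]=\{1,\dots,n\}$. For a coordinate $v$, the \emph{deletion} is $A-v=\{e\in A:v\notin e\}$ and the \emph{link} is $A/v=\{e\setminus\{v\}:v\in e\in A\}$. The \emph{degree} of $v$ is $|A/v|$.

\subsection{Ranks and polynomials}

Fix a field $\F$ and write $x_S=\prod_{i\in S}x_i$. For a $k$-family $A$ and $0\le d\le k$, the rank $\rk_d(A)$ is the dimension of the span of the functions $x_S:A\to\F$ with $|S|=d$. The Hilbert function $\hf_d(A)$ is defined in the same way with $|S|\le d$. For $|T|\le d$, we have on $A$
\[
\sum_{S\supseteq T,\ |S|=d}x_S=\binom{k-|T|}{d-|T|}\,x_T .
\]
So the two notions agree in characteristic zero.

From now on we fix one of the two notions. We write $V_d(A)$ for the corresponding space of functions and $\rho_d(A)$ for its dimension. Let
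\[
\mu_{k,d}(m)=\min\{\rho_d(A):A\text{ is a $k$-family of size }m\},\qquad w_{k,d}(n)=\rho_d(\bool^n_k).
\]
A family attaining the minimum is \emph{optimal}. Since $\rho_d(A)$ is the dimension of the span of vectors indexed by the members of $A$, we have the following.

\begin{fact}\label{fact:basic}
The function $\rho_d$ is monotone, invariant under permutations of the coordinates, and positive on non-empty families. It is also submodular:
\[
\rho_d(A\cup B)+\rho_d(A\cap B)\le\rho_d(A)+\rho_d(B).
\]
Consequently, for $k\ge1$ the function $\mu_{k,d}$ is non-decreasing and satisfies $\mu_{k,d}(a+b)\le\mu_{k,d}(a)+\mu_{k,d}(b)$.
\end{fact}

For the last inequality, place two optimal families on disjoint sets of coordinates.

\begin{lemma}[{\bf Deletion and link}, cf.\ \cite{Kee}]\label{lem:del}
For $1\le d\le k$, every $k$-family $A$ and every coordinate $v$,
\[
\rho_d(A)\ge\rho_d(A-v)+\rho_{d-1}(A/v).
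\]
\end{lemma}

\begin{proof}
The restriction map $V_d(A)\to V_d(A-v)$ is onto. Its kernel contains $x_vQ$ for each $Q\in V_{d-1}(A/v)$. These functions form a space of dimension $\rho_{d-1}(A/v)$.
\end{proof}

\subsection{Bases for functions on slices}

\begin{definition}[{\bf Ballot sets}]
Let $I$ be a finite interval of integers. A set $S\subseteq I$ is a \emph{ballot set of $I$} if it contains at most half of the elements of every final segment of $I$.
\end{definition}

By the ballot theorem, for $i\le n/2$ an interval of length $n$ has
\[
c_i(n)=\binom ni-\binom n{i-1}
\]
ballot sets of size $i$. We put $\binom n{-1}=0$ and $c_{-1}(n)=0$.

\begin{proposition}[{\bf Ballot basis}, \cite{ARS,HR}; see {\cite[Section 2.2]{ABSSW}}]\label{prop:ballot}
Let $I$ be an interval and let $d\le k\le|I|/2$. Over any field, the monomials $x_S$, where $S$ is a ballot set of $I$ of size at most $d$, form a basis for the functions of degree at most $d$ on the $k$-subsets of $I$.
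\end{proposition}

For the inclusion matrix in positive characteristic we use the following formula.

\begin{theorem}[{\bf Modular rank of the slice}, \cite{Wil}]\label{thm:wilson}
Let $\F$ have characteristic $p>0$ and let $d\le k\le n-d$. Then $\rk_d(\bool^n_k)=\sum_{i\in J_{k,d}}c_i(n)$, where $J_{k,d}$ is the set of $i\in\{0,\dots,d\}$ such that $p\nmid\binom{k-i}{d-i}$.
\end{theorem}

\subsection{Known extremal results}

The next three results are used only for the corollaries and the example in the introduction.

\begin{theorem}[{\bf Shadows}, \cite{Kru,Kat}]\label{thm:kk}
For $1\le d<k\le n$ and $0\le m<\binom n{k-1}$, we have $\partial_{k,d}\big(\binom nk+m\big)=\binom nd+\partial_{k-1,d-1}(m)$. Here $\partial_{k,d}(0)=0$, and $\partial_{k,0}(m)=1$ for $m\ge1$.
\end{theorem}

\begin{theorem}[{\bf Degree one}, \cite{AAK}]\label{thm:aak}
For $j\ge2$ and $n\ge\max\{2j,t\}$, the largest number of points of $\bool^n_j$ in a $t$-dimensional linear subspace of $\mathbb R^n$ is $M_j(t)$.
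\end{theorem}

\begin{theorem}[{\bf The cube}, \cite{Wei,BD,GGHNY}]\label{thm:cube}
Over any field, the functions of degree at most $d$ on a set of $m$ points of $\bool^n$ form a space of dimension at least $\beta_d(m)$.
\end{theorem}

A short proof of Theorem~\ref{thm:cube} is included in Appendix~\ref{app:cube}.

\section{The Inductive Statement and Proof Overview}\label{sec:overview}

Let $\Phi_{k,d}(y)=(k!\,y)^{d/k}/d!$. This is the approximate rank of a full slice with $y$ points. Throughout, the word ``large'' and all $o(1)$ terms refer to thresholds and rates that depend only on $k$. We prove the following four statements together.

\begin{theorem}[{\bf Inductive statement}]\label{thm:ind}
Let $k>d\ge0$.
\begin{enumerate}
\item[(a)] (Recursion) If $d\ge1$, then for all large $n$ and all $0\le m\le\binom n{k-1}$,
\[
\mu_{k,d}\Big(\tbinom nk+m\Big)=w_{k,d}(n)+\mu_{k-1,d-1}(m).
\]
\item[(b)] (Few coordinates) For all large $n$ we have $\mu_{k,d}\big(\binom nk\big)=w_{k,d}(n)$, and for every $m\le\binom nk$ some optimal family of size $m$ lies in $\bool^n_k$.
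\item[(c)] (Growth) $\mu_{k,d}(m)=(1+o(1))\,\Phi_{k,d}(m)$ as $m\to\infty$.
\item[(d)] (Light coordinates) If $d\ge1$, then for all large $a$, and all integers $N$ and $b$ with $a\le\binom Nk$ and $0\le b\le\frac{ka}{N-k+1}$,
\[
\mu_{k,d}(a+b)\le\mu_{k,d}(a)+\mu_{k-1,d-1}(b).
\]
\end{enumerate}
\end{theorem}

The induction is on $d$. When $d=0$, every non-empty family has rank $1$, so (b) and (c) are immediate. In Sections~\ref{sec:glue} to~\ref{sec:put} we fix $k>d\ge1$ and assume the theorem for $(k-1,d-1)$. We abbreviate
\[
\mu=\mu_{k,d},\qquad\nu=\mu_{k-1,d-1},\qquad w=w_{k,d},\qquad w'=w_{k-1,d-1}.
\]
Fix $n_1\ge2k$ such that (b) holds for $\nu$ whenever $n\ge n_1$.

\paragraph{The candidate.} Let $F$ denote the right-hand side of (a), as a function of the total size. A full slice together with one more coordinate, whose link is optimal, has rank $F$. So $\mu\le F$, and the main task is the reverse inequality.

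\paragraph{One deletion.} Suppose we delete a coordinate of minimum degree $b$ and are left with $a$ sets on $N$ coordinates. Averaging gives $b\le ka/(N-k+1)$, which is the hypothesis in (d). By Lemma~\ref{lem:del}, the rank drops by at least $\nu(b)$. We show that $F$ drops by at most $\nu(b)$, provided that $a$ is large.

\paragraph{Dense and sparse cases.} We continue until a fixed number $N_1$ of coordinates is left. If a full slice remains, its rank equals $F$, and we are done. Otherwise its density is at most $1-\eta$ for a fixed $\eta>0$. Deleting a coordinate of minimum degree never lowers the density, so every earlier family also had density at most $1-\eta$. All the deleted links were therefore smaller, by a constant factor, than the links of a full slice of the same size. Smaller links carry more rank per set, and this makes the total rank larger than $F$.

\section{Gluing a Link to a Slice}\label{sec:glue}

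\begin{lemma}[{\bf Gluing}]\label{lem:glue}
Let $n\ge2k$, and let $K$ be the family of all $k$-subsets of $\{0,1,\dots,n\}$.
\begin{enumerate}
\item[(i)] We have $w(n+1)=w(n)+w'(n)$ and $c_d(n)\le w(n)\le\binom nd$. For the Hilbert function, $w(n)=\binom nd$.
\item[(ii)] If $P\in V_d(K)$ vanishes on $\bool^n_k$, then $P=x_0Q$ for some $Q\in V_{d-1}(\bool^n_{k-1})$.
\item[(iii)] If $B\subseteq\bool^n_{k-1}$ and $A=\bool^n_k\cup\{\{0\}\cup e:e\in B\}$, then $\rho_d(A)=w(n)+\rho_{d-1}(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (i) and (ii) for the Hilbert function. This also covers the inclusion matrix in characteristic zero. By Proposition~\ref{prop:ballot}, $w(n)=\sum_{i\le d}c_i(n)=\binom nd$ and likewise $w'(n)=\binom n{d-1}$. This gives (i).

For (ii), note that if $S$ is a ballot set of $\{0,\dots,n\}$, then $S\setminus\{0\}$ is a ballot set of $[n]$. So the expansion of $P$ in the ballot basis has the form
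\[
P=P_0+x_0Q,
\]
where $P_0$ and $Q$ are combinations of ballot monomials of $[n]$, of degrees at most $d$ and $d-1$ respectively. Setting $x_0=0$ shows that $P_0$ vanishes on $\bool^n_k$. Its monomials are linearly independent there, by Proposition~\ref{prop:ballot}. Hence all its coefficients are zero, and $P=x_0Q$.

Now consider the inclusion matrix in characteristic $p>0$. We have
\[
c_i(n+1)=c_i(n)+c_{i-1}(n),\qquad J_{k-1,d-1}=\{i-1:i\in J_{k,d},\ i\ge1\},\qquad d\in J_{k,d}.
\]
So (i) follows from Theorem~\ref{thm:wilson}. The restriction map $V_d(K)\to V_d(\bool^n_k)$ is onto, so by (i) its kernel has dimension $w'(n)$. The functions $x_0Q$ with $Q\in V_{d-1}(\bool^n_{k-1})$ form a subspace of the kernel of the same dimension. This proves (ii).

Finally, we deduce (iii) in all cases. Every function in $V_d(A)$ is the restriction of some $P\in V_d(K)$. If it vanishes on $\bool^n_k$, then $P=x_0Q$ by (ii). So the kernel of the surjection $V_d(A)\to V_d(\bool^n_k)$ is isomorphic to $V_{d-1}(B)$.
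\end{proof}

\begin{definition}[{\bf Candidate function}]
For $n\ge n_1$ and $0\le m\le\binom n{k-1}$, let
\[
F\Big(\tbinom nk+m\Big)=w(n)+\nu(m).
\]
\end{definition}

The size $\binom{n+1}k$ has two such representations. They give the same value, since
\[
w(n)+\nu\Big(\tbinom n{k-1}\Big)=w(n)+w'(n)=w(n+1).
\]
Also, $w(n)\le F(m)\le w(n+1)$ whenever $\binom nk\le m\le\binom{n+1}k$. So Lemma~\ref{lem:glue}(i) gives
\begin{equation}\label{eq:Fgrowth}
F(m)=(1+o(1))\,\Phi_{k,d}(m).
\end{equation}

\begin{proposition}[{\bf Upper bound}]\label{prop:upper}
Let $n\ge n_1$ and $\binom nk\le m\le\binom{n+1}k$. Then some $k$-family of size $m$ on at most $n+1$ coordinates has rank $F(m)$.
\end{proposition}

\begin{proof}
By the choice of $n_1$, there is a $B\subseteq\bool^n_{k-1}$ of size $m-\binom nk$ with $\rho_{d-1}(B)=\nu(|B|)$. Apply Lemma~\ref{lem:glue}(iii).
\end{proof}

\section{Adding a Light Coordinate}\label{sec:light}

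In this section we prove statement (d) with $F$ in place of $\mu$. We start with a substitute for the concavity of $\nu$. It says that two partly filled copies of a slice have at least the total rank of one full copy and a remainder.

\begin{lemma}[{\bf Uncrossing}]\label{lem:uncross}
Let $n\ge n_1$ and $L=\binom n{k-1}$. If $0\le a,b\le L$ and $a+b\ge L$, then
\[
\nu(a)+\nu(b)\ge w'(n)+\nu(a+b-L).
\]
\end{lemma}

\begin{proof}
Consider pairs $(A,B)$ of subsets of $\bool^n_{k-1}$ such that
\[
|A|+|B|=a+b\qquad\text{and}\qquad\rho_{d-1}(A)+\rho_{d-1}(B)\le\nu(a)+\nu(b).
\]
Such pairs exist by the choice of $n_1$. Take one with $|A|$ as large as possible.

Suppose that $A\ne\bool^n_{k-1}$. Then $B$ is non-empty, because $a+b\ge L$. The permutations of $[n]$ act transitively on the slice, so some permuted copy $B^*$ of $B$ contains a point outside $A$. By Fact~\ref{fact:basic}, the pair $(A\cup B^*,A\cap B^*)$ satisfies both conditions. This contradicts the choice of $A$.

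Hence $A$ is the whole slice, of rank $w'(n)$. Then $|B|=a+b-L$, so $B$ has rank at least $\nu(a+b-L)$.
\end{proof}

\begin{lemma}[{\bf Light coordinates}]\label{lem:light}
There is an $a_0>\binom{n_1}k$ with the following property. If $a_0\le a\le\binom Nk$ and $0\le b\le\frac{ka}{N-k+1}$, then
\[
F(a+b)\le F(a)+\nu(b).
\]
\end{lemma}

\begin{proof}
Define $n$ by $\binom nk<a\le\binom{n+1}k$. By taking $a_0$ large, we may assume that $n$ is large. Let $L=\binom n{k-1}$ and write $a=\binom nk+a'$ with $1\le a'\le L$. Thus $F(a)=w(n)+\nu(a')$.

We have $N\ge n+1$ and $k\binom nk=(n-k+1)L$. So the hypothesis on $b$ gives
\begin{equation}\label{eq:b}
b\le\frac{ka}{n-k+2}=L+\frac{ka'-L}{n-k+2}.
\end{equation}
There are three cases.

\paragraph{Case 1: $a'+b\le L$.} By the subadditivity of $\nu$,
\[
F(a+b)=w(n)+\nu(a'+b)\le w(n)+\nu(a')+\nu(b).
\]

\paragraph{Case 2: $b\le L<a'+b$.} Here $a+b=\binom{n+1}k+(a'+b-L)$, and $a'+b-L\le L\le\binom{n+1}{k-1}$. By Lemmas~\ref{lem:glue}(i) and~\ref{lem:uncross},
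\[
F(a+b)=w(n)+w'(n)+\nu(a'+b-L)\le w(n)+\nu(a')+\nu(b).
\]

\paragraph{Case 3: $b>L$.} Write $b=L+b'$ with $b'\ge1$. From \eqref{eq:b} and $a'\le L$ we get
\begin{equation}\label{eq:bprime}
a'>\frac Lk\qquad\text{and}\qquad b'\le\frac{(k-1)a'}{n-k+2}\le\binom n{k-2}.
\end{equation}
In particular, $a+b=\binom{n+1}k+(a'+b')$ with $a'+b'\le\binom{n+1}{k-1}$. Therefore
\[
F(a+b)=w(n)+w'(n)+\nu(a'+b'),
\]
and it suffices to show that
\begin{equation}\label{eq:need}
w'(n)+\nu(a'+b')\le\nu(a')+\nu(b).
\end{equation}
If $d=1$, all four terms are equal to $1$.

If $d\ge2$, we use statements (a) and (d) for $(k-1,d-1)$. Since $n$ is large and $b'\le\binom n{k-2}$, statement (a) gives
\[
\nu(b)=w'(n)+\mu_{k-2,d-2}(b').
\]
By \eqref{eq:bprime}, $a'$ is large, and the pair $(a',b')$ satisfies the hypotheses of (d) with $N=n$. Hence
\[
\nu(a'+b')\le\nu(a')+\mu_{k-2,d-2}(b').
\]
These two relations give \eqref{eq:need}.
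\end{proof}

\section{The Lower Bound}\label{sec:peel}

Fix $N_1\ge n_1$ with $\binom{N_1}k\ge a_0$, where $a_0$ is given by Lemma~\ref{lem:light}. Let $A$ be a $k$-family of size $m>\binom{N_1}k$. Its sets lie in some set of $N_0>N_1$ coordinates.

Put $A_{N_0}=A$. For $N=N_0,\dots,N_1+1$, obtain $A_{N-1}$ from $A_N$ by deleting one of the $N$ remaining coordinates that has minimum degree. Let $b_N$ be this degree, which may be zero. Let $m_N=|A_N|$, so that $m_N=m_{N-1}+b_N$. The average degree of $A_N$ is $km_N/N$, and hence
\begin{equation}\label{eq:peel}
b_N\le\frac{km_N}N,\qquad m_{N-1}\ge\frac{N-k}N\,m_N,\qquad b_N\le\frac{km_{N-1}}{N-k}.
\end{equation}
The middle inequality says that the density does not decrease:
\begin{equation}\label{eq:density}
m_{N-1}\Big/\binom{N-1}k\ \ge\ m_N\Big/\binom Nk.
\end{equation}
By Lemma~\ref{lem:del}, we also have
\begin{equation}\label{eq:step}
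\rho_d(A_N)\ge\rho_d(A_{N-1})+\nu(b_N).
\end{equation}

\subsection{Dense case}

\begin{lemma}[{\bf Dense case}]\label{lem:dense}
If $m_{N_1}=\binom{N_1}k$, then $\rho_d(A)\ge F(m)$.
\end{lemma}

\begin{proof}
We show that $\rho_d(A_N)\ge F(m_N)$ by induction on $N\ge N_1$. For $N=N_1$, both sides equal $w(N_1)$.

Let $N>N_1$. We have $a_0\le m_{N-1}\le\binom{N-1}k$. By the last inequality in \eqref{eq:peel}, Lemma~\ref{lem:light} applies to $a=m_{N-1}$ and $b=b_N$, with $N-1$ in place of $N$. Together with \eqref{eq:step}, it gives
\[
\rho_d(A_N)\ge F(m_{N-1})+\nu(b_N)\ge F(m_N).\qedhere
\]
\end{proof}

\subsection{Sparse case}

Write $\Phi=\Phi_{k,d}$ and $\Psi=\Phi_{k-1,d-1}$. We first bound the rank per set of a link of bounded size.

\begin{claim}[{\bf Rank per set}]\label{clm:perset}
For every $\varepsilon\in(0,1)$ there is a $D_0$ such that for all real $D\ge D_0$ and all integers $0\le b\le D$,
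\[
\nu(b)\ge(1-\varepsilon)\,b\cdot\frac{\Psi(D)}D.
\]
\end{claim}

\begin{proof}
Since $d<k$, the function $\Psi(y)/y$ decreases to $0$. By statement (c) for $(k-1,d-1)$, there is a $b_0\ge1$ such that $\nu(b)\ge(1-\varepsilon)\Psi(b)$ for all $b\ge b_0$. This proves the claim for $b\ge b_0$. For $1\le b<b_0$ we have $\nu(b)\ge1$, so it suffices to choose $D_0$ with $b_0\Psi(D_0)/D_0\le1$. The case $b=0$ is trivial.
\end{proof}

\begin{lemma}[{\bf Sparse case}]\label{lem:sparse}
There are $\gamma>0$ and $m^*$, depending only on $k$ and $d$, such that if $m\ge m^*$ and $m_{N_1}<\binom{N_1}k$, then
\[
\rho_d(A)\ge(1+\gamma)\big(\Phi(m)-\Phi(m^*)\big).
\]
\end{lemma}

\begin{proof}
Define
\[
\eta=1\Big/\binom{N_1}k,\qquad\theta=(1-\eta)^{1/k}\in(0,1),\qquad\lambda=\theta^{-(k-d)/(k-1)}>1.
\]
Choose $\varepsilon\in(0,1)$ and $\gamma>0$ with $(1-\varepsilon)^2\lambda=1+\gamma$. We will take $m^*>\binom{N_1}k$ sufficiently large.

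Consider any $N$ with $m_N\ge m^*$. Then $N>N_1$. Put $z=(k!\,m_N)^{1/k}$. The family $A_{N_1}$ has density at most $1-\eta$. By \eqref{eq:density}, so does $A_N$. Thus $m_N\le(1-\eta)N^k/k!$, that is, $z\le\theta N$. By \eqref{eq:peel},
\[
b_N\le\frac{z^k}{(k-1)!\,N}\le D,\qquad\text{where }D=\frac{\theta z^{k-1}}{(k-1)!}.
\]
Write $\dot\Phi$ for the derivative of $\Phi$. Direct calculation gives
\[
\dot\Phi(m_N)=\frac{(k-1)!}{(d-1)!}\,z^{d-k}\qquad\text{and}\qquad\frac{\Psi(D)}D=\lambda\,\dot\Phi(m_N).
\]
If $m^*$ is large enough, then $D\ge D_0$ and $(N-k)/N\ge1-\varepsilon$. So Claim~\ref{clm:perset} gives
\begin{equation}\label{eq:gain}
\nu(b_N)\ge(1-\varepsilon)\,\lambda\,b_N\,\dot\Phi(m_N).
\end{equation}
On the other hand, $\Phi$ is concave, so \eqref{eq:peel} gives
\begin{equation}\label{eq:loss}
\Phi(m_N)-\Phi(m_{N-1})\le b_N\,\dot\Phi(m_{N-1})=b_N\,\dot\Phi(m_N)\Big(\frac{m_N}{m_{N-1}}\Big)^{1-d/k}\le\frac{b_N\,\dot\Phi(m_N)}{1-\varepsilon}.
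\end{equation}
Combining \eqref{eq:step}, \eqref{eq:gain} and \eqref{eq:loss}, we obtain
\[
\rho_d(A_N)-\rho_d(A_{N-1})\ge(1+\gamma)\big(\Phi(m_N)-\Phi(m_{N-1})\big).
\]
Sum this over all $N$ with $m_N\ge m^*$. Both sides telescope, and the last family reached has fewer than $m^*$ sets. The lemma follows.
\end{proof}

\section{Putting Everything Together}\label{sec:put}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
We complete the inductive step.

\paragraph{Statement (a).} By \eqref{eq:Fgrowth}, for all large $m$ we have
\[
(1+\gamma)\big(\Phi(m)-\Phi(m^*)\big)\ge F(m).
\]
One of Lemmas~\ref{lem:dense} and~\ref{lem:sparse} applies to each family of large size $m$, so $\mu(m)\ge F(m)$. Proposition~\ref{prop:upper} gives the reverse inequality. Hence there is an $n_0\ge n_1$ such that $\mu(m)=F(m)$ for all $m\ge\binom{n_0}k$.

\paragraph{Statement (b).} Let $n\ge k\binom{n_0}k$; in particular $n>n_0$. By (a), $\mu\big(\binom nk\big)=w(n)$. If $\binom{n_0}k\le m\le\binom nk$, then Proposition~\ref{prop:upper} provides an optimal family on at most $n$ coordinates. If $m<\binom{n_0}k$, then every family of size $m$ uses at most $km\le n$ coordinates.

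\paragraph{Statements (c) and (d).} Since $\mu=F$ at all large sizes, these are \eqref{eq:Fgrowth} and Lemma~\ref{lem:light}.

\medskip
Every threshold was chosen using only the earlier thresholds and the bounds $c_d(n)\le w(n)\le\binom nd$. So none of them depends on the field or on the choice between $\rk_d$ and $\hf_d$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:fields} now follow from Theorem~\ref{thm:ind}(a) and Lemma~\ref{lem:glue}(i).

\section{Matchings and Explicit Values}\label{sec:cons}

In this section $\mu_{k,d}$ is the minimum of the Hilbert function. Recall that in characteristic zero this is also the minimum rank. For the smallest sizes, an optimal family comes from the matching embedding used in \cite{ABSSW}, with one edge enlarged to a triple.

\begin{proposition}[{\bf Small families}]\label{prop:small}
For $d\le k$ and $m\le3\cdot2^{k-1}$, we have $\mu_{k,d}(m)=\beta_d(m)$.
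\end{proposition}

\begin{proof}
The lower bound is Theorem~\ref{thm:cube}. For the upper bound, let $X\subseteq\bool^{k+1}$ consist of the binary expansions of $0,\dots,m-1$, with $y_k$ and $y_{k+1}$ the two most significant bits. These two bits are never both $1$. So the affine map
\[
\varphi(y)=(y_1,\,1-y_1,\,\dots,\,y_{k-1},\,1-y_{k-1},\,y_k,\,y_{k+1},\,1-y_k-y_{k+1})
\]
sends $X$ into $\bool^{2k+1}_k$. It has an affine left inverse, so it identifies the functions of degree at most $d$ on $X$ with those on $\varphi(X)$.

The set $X$ is closed under taking subsets. Hence a monomial $y_S$ vanishes on $X$ unless $S\in X$. Exactly $\beta_d(m)$ members of $X$ have size at most $d$, and so $\hf_d(\varphi(X))\le\beta_d(m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
The rank of a $0/1$ matrix is the same over all fields of characteristic zero. So Theorem~\ref{thm:aak} gives $\mu_{k-1,1}(m)=\min\{t:M_{k-1}(t)\ge m\}$. Both parts now follow from Theorem~\ref{thm:main}, using Proposition~\ref{prop:small} for the second.
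\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kk}]
Let $g_{k,d}=\partial_{k,d}-\mu_{k,d}$. It is non-negative, because the rank is at most the number of non-zero columns. Also $g_{k,0}=0$. By Theorems~\ref{thm:main} and~\ref{thm:kk},
\begin{equation}\label{eq:gap}
g_{k,d}\Big(\tbinom nk+m\Big)=g_{k-1,d-1}(m)\qquad\text{for $n\ge n_0$ and }0\le m<\tbinom n{k-1}.
\end{equation}
By induction on $d$, the function $g_{k,d}$ is therefore bounded.

Let $E_{k,d}(n)$ be the number of $m<\binom nk$ with $g_{k,d}(m)>0$. By \eqref{eq:gap}, for large $n$ we have
\[
E_{k,d}(n+1)=E_{k,d}(n)+E_{k-1,d-1}(n).
\]
Hence, for each $j\ge2$, the count $E_{j,1}(n)$ is eventually constant. This constant is positive. Indeed, $\mu_{j,1}(2^j)=j+1$ by Proposition~\ref{prop:small}. On the other hand $\partial_{j,1}(2^j)\ge j+2$, since $j+1$ coordinates carry only $j+1<2^j$ sets of size $j$.

Induction on $d$ now gives $E_{k,d}(n)=\Theta_k(n^{d-1})$. To finish, choose $n$ with $\binom nk\le M<\binom{n+1}k$.
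\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ghw}]
The formula for $R$ follows from Theorem~\ref{thm:ind}(b). For $A\subseteq\bool^n_k$, the functions of degree at most $d$ that vanish on $A$ form a space of dimension $\binom nd-\hf_d(A)$. So the complement of $A$ contains the support of a $t$-dimensional space of such functions exactly when $\hf_d(A)\le\binom nd-t$.
\end{proof}

\begin{thebibliography}{GGHNY24}

\bibitem[AAK03]{AAK} R.~Ahlswede, H.~Aydinian and L.~Khachatrian. Maximum number of constant weight vertices of the unit $n$-cube contained in a $k$-dimensional subspace. \emph{Combinatorica} 23, 2003.

\bibitem[ABSSW26]{ABSSW} P.~Amireddy, A.~R.~Behera, S.~Srinivasan, M.~Sudan and S.~V.~Willumsgaard. Low-degree testing over Boolean slices. arXiv:2608.21730, 2026.

\bibitem[ARS02]{ARS} R.~P.~Anstee, L.~R\'onyai and A.~Sali. Shattering news. \emph{Graphs and Combinatorics} 18, 2002.

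\bibitem[BD18]{BD} P.~Beelen and M.~Datta. Generalized Hamming weights of affine Cartesian codes. \emph{Finite Fields and Their Applications} 51, 2018.

\bibitem[BP18]{BP} J.~Briggs and W.~Pegden. Extremal collections of $k$-uniform vectors. arXiv preprint, 2018.

\bibitem[FT94]{FT} P.~Frankl and N.~Tokushige. The Kruskal--Katona theorem, some of its analogues and applications. In \emph{Extremal Problems for Finite Sets (Visegr\'ad, 1991)}, Bolyai Society Mathematical Studies 3, 1994.

\bibitem[GGHNY24]{GGHNY} A.~Golovnev, Z.~Guo, P.~Hatami, S.~Nagargoje and C.~Yan. Hilbert functions and low-degree randomness extractors. \emph{RANDOM}, 2024.

\bibitem[Got66]{Got} D.~H.~Gottlieb. A certain class of incidence matrices. \emph{Proceedings of the American Mathematical Society} 17, 1966.

\bibitem[GPS14]{GPS} C.~Grosu, Y.~Person and T.~Szab\'o. On the rank of higher inclusion matrices. \emph{Journal of the London Mathematical Society} 90, 2014.

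\bibitem[HR03]{HR} G.~Heged\H{u}s and L.~R\'onyai. Gr\"obner bases for complete uniform families. \emph{Journal of Algebraic Combinatorics} 17, 2003.

\bibitem[Kat68]{Kat} G.~O.~H.~Katona. A theorem of finite sets. In \emph{Theory of Graphs (Tihany, 1966)}, 1968.

\bibitem[Kee08]{Kee} P.~Keevash. Shadows and intersections: stability and new proofs. \emph{Advances in Mathematics} 218, 2008.

\bibitem[Kru63]{Kru} J.~B.~Kruskal. The number of simplices in a complex. In \emph{Mathematical Optimization Techniques}, 1963.

\bibitem[PX18]{PX} R.~Plaza and Q.~Xiang. Resilience of ranks of higher inclusion matrices. \emph{Journal of Algebraic Combinatorics} 48, 2018.

\bibitem[Wei91]{Wei} V.~K.~Wei. Generalized Hamming weights for linear codes. \emph{IEEE Transactions on Information Theory} 37, 1991.

\bibitem[Wil90]{Wil} R.~M.~Wilson. A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets. \emph{European Journal of Combinatorics} 11, 1990.

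\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:prelim}}\label{app:cube}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Put $\beta_d=0$ for $d<0$. Splitting the integers below $m$ by their last bit gives
\begin{equation}\label{eq:half}
\beta_d(m)=\beta_d(\lceil m/2\rceil)+\beta_{d-1}(\lfloor m/2\rfloor).
\end{equation}
We claim that for all $d$ and all $a\ge b\ge0$,
\begin{equation}\label{eq:betasum}
\beta_d(a)+\beta_{d-1}(b)\ge\beta_d(a+b).
\end{equation}
We use induction on $a+b$. If $a\le1$, the claim is trivial or follows from \eqref{eq:half}. Otherwise, expand both terms on the left using \eqref{eq:half}. Apply the induction hypothesis once to the two ceilings and once to the two floors. The left-hand side is then at least
\[
\beta_d(\lceil a/2\rceil+\lceil b/2\rceil)+\beta_{d-1}(\lfloor a/2\rfloor+\lfloor b/2\rfloor).
\]
By \eqref{eq:half}, this equals $\beta_d(a+b)$ unless $a$ and $b$ are both odd. In that case write $a+b=2c$. The expression is $\beta_d(c+1)+\beta_{d-1}(c-1)$. Since $\wt(c)\le\wt(c-1)+1$, it is at least $\beta_d(c)+\beta_{d-1}(c)=\beta_d(2c)$. This proves \eqref{eq:betasum}.

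Now let $X\subseteq\bool^n$ have size $m$. We use induction on $m$, the case $m\le1$ being clear. Choose a coordinate $i$ that is not constant on $X$, and split $X$ into $X_0$ and $X_1$ by its value. Replacing $x_i$ by $1-x_i$ if necessary, assume that $|X_0|\ge|X_1|$. The argument of Lemma~\ref{lem:del} and the induction hypothesis show that the dimension is at least $\beta_d(|X_0|)+\beta_{d-1}(|X_1|)$. By \eqref{eq:betasum}, this is at least $\beta_d(m)$.
\end{proof}

\end{document}
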